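\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A two-variable toric $g$-polynomial \\ and the middle Lefschetz inequality for Bier spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{{\sc Theorem}}[section]
\newtheorem{Proposition}[Theorem]{{\sc Proposition}}
\newtheorem{Lemma}[Theorem]{{\sc Lemma}}
\newtheorem{Corollary}[Theorem]{{\sc Corollary}}
\newcommand{\Proof}{{\sc Proof.} \quad}
\newcommand{\Remark}{{\sc Remark.} \quad}
\newcommand{\qed}{\hspace*{\fill}q.e.d.}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\Bier}{\mathop{\rm Bier}\nolimits}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\Tor}{\mathop{\rm Tor}\nolimits}
\begin{document}
\maketitle

\begin{abstract}
We attach to an Eulerian poset a polynomial in two variables, defined by
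iterated integrals. Its restrictions to the coordinate axes are the toric
$g$-polynomials of the poset and of its dual.

Our main result expresses the middle toric $g$-number of the Bier poset of an
arbitrary order ideal as a sum of flows out of the ideal. The flows do not
depend on the ideal, and are positive combinations of products of coefficients
of the new polynomial.

As a consequence, the middle Lefschetz inequality conjectured by Stanley holds
for all Bier spheres over convex polytopes of even dimension at most twelve.
In every even dimension, it holds for all Bier spheres over simplicial, simple
or cubical polytopes. These spheres need be neither simplicial nor polytopal.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Let $P$ be an Eulerian poset of rank $n=d+1$, for instance the face lattice of
a $d$-dimensional convex polytope or of a complete fan in $\R^d$. Stanley
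\cite{stanley_aspm} defined its toric $h$-vector $(h_0,\ldots,h_d)$. For a
rational fan it lists the even intersection cohomology Betti numbers of the
toric variety. He conjectured that the {\em Lefschetz inequalities}
\[
g_k:=h_k-h_{k-1}\geq 0\qquad\mbox{for}\quad k\leq d/2
\]
hold for every Cohen--Macaulay Eulerian lattice, and thus for every complete
toric variety, projective or not.

The questions on intersection cohomology and the strong Lefschetz theorem
which motivated Oda \cite{oda} have since been answered in two cases. Karu
\cite{karu} treated convex polytopes, using the combinatorial intersection
cohomology of \cite{bbfk} and \cite{bl}. Adiprasito \cite{adiprasito} and
Papadakis and Petrotou \cite{pp} treated simplicial spheres (see also
\cite{ah}). The first method needs convexity, and the second needs freedom to
move the vertices generically. A general polyhedral sphere has neither. For
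arbitrary complete fans, Maxim and Wood \cite{mw} have recently computed the
signature of the intersection pairing.

Bj\"orner, Paffenholz, Sj\"ostrand and Ziegler \cite{bpsz} constructed a
polyhedral sphere $\Bier(P,I)$ from each polytope $P$ and each subcomplex $I$
of its boundary. When $P$ is a simplex, they showed that these spheres are
simplicial, are mostly not polytopal, and satisfy the Lefschetz inequalities.
In general the cells are joins of faces of $P$ with faces of its polar, and
can be arbitrarily complicated. We study the middle inequality for these
spheres.

In Section~1, we regard the toric $g$-polynomials of the intervals of $P$ as a
horizontal section of a polynomial connection on the affine line. This is a
reformulation of an identity of Kalai recorded in Braden \cite{braden}.

In Section~2, we obtain from the parallel transport of this connection a
polynomial
\[
\Gamma_P(a,b)=\sum_{i,j}g_{ij}(P)\,a^ib^j
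\]
with integer coefficients. It specializes to the $g$-polynomials of $P$ and of
its dual. It also determines the $Z$-polynomial of Proudfoot \cite{proudfoot},
which Ferroni and Riccardi \cite{fr} studied for Eulerian posets.

Section~3 contains the main result, the {\em flow formula}. For $d=2k$ and an
arbitrary proper ideal $I$, it reads
\[
g_k(\Bier(P,I))=\sum_{x\in I,\;y\notin I,\;x<y}\varphi(x,y).
\]
Here $\varphi(x,y)$ is an explicit positive combination of products of
coefficients of $\Gamma$ for the intervals $[\zero,x]$, $[x,y]$ and $[y,\one]$.

In Section~4, we prove that $g_{ij}\geq 0$ for polytopes in several cases, and
deduce
\[
g_k(\Bier(P,I))\geq g_k(P)\geq 0\qquad\mbox{for all}\quad I.
\]
This holds for every polytope of dimension $2k\leq 12$. It also holds in every
even dimension when the facets and vertex figures of $P$ are joins of simple
and simplicial polytopes.

We do not settle Stanley's conjecture. Even for Bier spheres we treat only the
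middle degree. The restrictions on $P$ remain because we have not been able to
prove $g_{ij}\geq 0$ for all polytopes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The connection of an Eulerian poset}

Let $P$ be a finite graded poset of rank $n\geq 1$, with least element $\zero$
and greatest element $\one$. We write $\rho(x,y)$ for the rank of an interval
$[x,y]$, or just $\rho$ when the interval is understood. The incidence algebra
consists of the matrices $f=(f_{xy})$ with $f_{xy}=0$ unless $x\leq y$. It has
the automorphism $f\mapsto f^{\varepsilon}$ given by
$f^{\varepsilon}_{xy}:=(-1)^{\rho}f_{xy}$. Put $\zeta_{xy}:=1$ for $x\leq y$.
We assume throughout that $P$ is {\em Eulerian}, that is,
$\zeta^{-1}=\zeta^{\varepsilon}$.

By \cite{stanley_aspm}, there are unique polynomials
$g_{xy}(t)=\sum_i g_i(x,y)t^i\in\Z[t]$ such that $g_{xx}=1$,
$\deg g_{xy}<\rho/2$ for $x<y$, and
\begin{equation}\label{eq_defg}
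t^{\rho}g_{xy}(1/t)=\sum_{x\leq u\leq y}g_{xu}(t)\,(t-1)^{\rho(u,y)}.
\end{equation}
Their constant terms are $1$. The {\em toric $g$-polynomial} of $P$ is
$g_P:=g_{\zero\one}$. Its coefficients $g_k(P)$ for $k<n/2$ agree with those
of $(1-t)h_P(t)$, where
\[
h_P(t):=\sum_{x<\one}g_{\zero x}(t)\,(t-1)^{\rho(x,\one)-1}.
\]
By uniqueness, $g$ is multiplicative under direct products of posets.

Denote by $g^*_{xy}$ the $g$-polynomial of the dual of $[x,y]$. We use the
inversion formula of Stanley \cite[\S 8]{stanley_local}:
\begin{equation}\label{eq_inversion}
\sum_{x\leq u\leq y}(-1)^{\rho(x,u)}g_{xu}(t)\,g^*_{uy}(t)=0
\qquad\mbox{for}\quad x<y.
\end{equation}

We pass to the variable $z:=1/(1-t)$, so that $t\mapsto 1/t$ becomes
$z\mapsto 1-z$. Define polynomial matrices
\[
G(z)_{xy}:=z^{\rho}g_{xy}(t)=\sum_i g_i(x,y)\,z^{\rho-i}(z-1)^i,
\qquad G^*(z)_{xy}:=z^{\rho}g^*_{xy}(t).
\]
Then $G(0)=1$ and $G(1)=\zeta$. The identities (\ref{eq_defg}) and
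(\ref{eq_inversion}) become
\begin{equation}\label{eq_functional}
G(1-z)^{\varepsilon}=G(z)\,\zeta^{-1}\qquad\mbox{and}\qquad
G^*(z)=(G(z)^{\varepsilon})^{-1}.
\end{equation}
Finally, put $q(z):=z(z-1)$ and
\[
E(a)_{xy}:=\left\{\begin{array}{lll}
(l+1)\,g_l(x,y)\,a^l & & \rho(x,y)=2l+1 \\
0 & & \rho(x,y)\ \mbox{even}.
\end{array}\right.
\]

\begin{Proposition}\label{prop_connection}
We have $G'(z)=E(q(z))\,G(z)$.
\end{Proposition}

\Proof
Let $A:=G'G^{-1}$. Its diagonal entries vanish. For $x<y$, the polynomial
$G_{xy}$ has degree at most $\rho$ and vanishes at $0$ to order at least
$(\rho+1)/2$. The same is true of $(G^{-1})_{xy}$, which is a signed sum of
products of such polynomials along chains. Consider
\[
A_{xy}=G'_{xy}+\sum_{x<u<y}G'_{xu}\,(G^{-1})_{uy}.
\]
It has degree at most $\rho-1$. At $0$, the first term vanishes to order at
least $(\rho-1)/2$, and the others to order at least $\rho/2$.

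Differentiating the first identity in (\ref{eq_functional}), we get
$A(1-z)^{\varepsilon}=-A(z)$. Hence $A_{xy}$ vanishes to order at least
$(\rho-1)/2$ at $1$ as well. If $\rho$ is even, this forces $A_{xy}=0$. If
$\rho=2l+1$, it forces $A_{xy}=c\,q(z)^l$ for a constant $c$. Only $G'_{xy}$
contributes to the coefficient of $z^l$, so that
$(-1)^lc=(-1)^l(l+1)g_l(x,y)$.
\qed
\bigskip

\Remark
For a $d$-dimensional polytope, comparison of coefficients gives Kalai's
identity (see \cite{braden})
\[
(k+1)g_{k+1}(P)+(d+1-k)g_k(P)=\sum_{l}(l+1)\sum_{\dim F=2l}g_l(F)\,g_{k-l}(P/F).
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The two-variable $g$-polynomial}

The parallel transport $T(z,w):=G(z)G(w)^{-1}$ satisfies
$T(z,v)T(v,w)=T(z,w)$ and
\begin{equation}\label{eq_transport}
\partial_zT=E(q(z))\,T,\qquad \partial_wT=-T\,E(q(w)).
\end{equation}
By (\ref{eq_functional}), we have the following special values, where
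$z=1/(1-t)$:
\begin{equation}\label{eq_values}
\begin{array}{c}
T(z,0)=G(z),\qquad T(0,1)=\zeta^{-1},\qquad T(1,1-z)=G^*(z),\\[1ex]
T(z,1)_{xy}=z^{\rho}t^{\rho}g_{xy}(1/t),\qquad
T(0,1-z)_{xy}=z^{\rho}t^{\rho}g^*_{xy}(1/t).
\end{array}
\end{equation}

For indeterminates $a$ and $b$, let $Q(p):=(1-p)a+pb-p(1-p)$. We define
\begin{equation}\label{eq_Gamma}
\Gamma(a,b):=1+\sum_{m\geq 1}\;\int_{0<p_1<\cdots<p_m<1}
E(Q(p_1))\cdots E(Q(p_m))\,dp_1\cdots dp_m.
\end{equation}
This is a finite sum of iterated integrals in the sense of Chen \cite{chen}.
We write
\[
\Gamma(a,b)_{xy}=\sum_{i,j\geq 0}g_{ij}(x,y)\,a^ib^j,
\]
and call $\Gamma_P:=\Gamma_{\zero\one}=\sum g_{ij}(P)a^ib^j$ the
{\em two-variable $g$-polynomial} of $P$. The $m$-th term of $\Gamma_P$ is a sum
over the chains from $\zero$ to $\one$ with $m$ steps, all of odd rank. It
vanishes unless $m\equiv n\pmod 2$, and has total degree at most $(n-m)/2$.
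In particular,
\[
g_{ij}(P)=0\qquad\mbox{for}\quad 2(i+j)\geq n.
\]

\begin{Theorem}\label{thm_Gamma}
\begin{enumerate}
\item[{\rm (i)}] For all $x\leq y$ we have
\[
T(z,w)_{xy}=\sum_{i,j}g_{ij}(x,y)\,q(z)^i\,q(w)^j\,(z-w)^{\rho-2i-2j}.
\]
\item[{\rm (ii)}] $\Gamma_P(a,0)=g_P(a)$ and $\Gamma_P(0,b)=g_{P^*}(b)$, where
$P^*$ is the dual of $P$.
\item[{\rm (iii)}] $\Gamma_{P^*}(a,b)=\Gamma_P(b,a)$ and
$\Gamma_{P\times P'}=\Gamma_P\Gamma_{P'}$.
\item[{\rm (iv)}] With $a=s(1-t)^2/(1-st)^2$ and $b=t(1-s)^2/(1-st)^2$, we have
\[
\sum_{x\in P}\frac{s^{\rho(\zero,x)}g_{\zero x}(1/s)}{(1-s)^{\rho(\zero,x)}}
\cdot\frac{g^*_{x\one}(t)}{(1-t)^{\rho(x,\one)}}
=\left(\frac{1-st}{(1-s)(1-t)}\right)^n\Gamma_P(a,b).
\]
The $g_{ij}(P)$ are integers, and for fixed $n$ they are linear functions of
the flag vector of $P$.
\end{enumerate}
\end{Theorem}

\Proof
Let $L:=z-w$, $a:=q(z)/L^2$ and $b:=q(w)/L^2$. Since $q$ is a monic quadratic
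polynomial, we have $q(z-pL)=L^2Q(p)$. Solve the first equation of
(\ref{eq_transport}) by iterated integration along the segment from $w$ to $z$,
and parametrize that segment by $z-pL$. An entry of $E$ of rank $2l+1$ produces
the factor $L^{2l}$, and the change of variable produces one more factor $L$.
Thus
\begin{equation}\label{eq_homog}
T(z,w)_{xy}=L^{\rho}\,\Gamma(a,b)_{xy},
\end{equation}
which is (i). Applied to $T(z,0)$ and $T(1,1-z)$, it gives (ii).

If $n=2k+1$, only the term $m=1$ of (\ref{eq_Gamma}) reaches degree $k$. The
component of $\Gamma_P$ of that degree is therefore
\[
(k+1)g_k(P)\int_0^1((1-p)a+pb)^k\,dp=g_k(P)\,(a^k+a^{k-1}b+\cdots+b^k).
\]
By (ii), we recover Kalai's equality $g_k(P^*)=g_k(P)$ (see \cite{braden}).
Applied to all intervals, it says that the matrix $E$ of $P^*$ is the transpose
of that of $P$. The substitution $p\mapsto 1-p$ in (\ref{eq_Gamma}) now gives
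the first half of (iii). The second half follows from (\ref{eq_homog}), because
the matrix $G$ of $P\times P'$ is the tensor product of those of $P$ and $P'$.

For (iv), take $z=1/(1-s)$ and $w=1-1/(1-t)$ in $T(z,w)=T(z,1)T(1,w)$, and use
(\ref{eq_values}) and (\ref{eq_homog}). The left hand side of (iv) lies in
$\Z[[s,t]]$. Its coefficients are combinations of convolutions of $g$-numbers,
hence are linear in the flag vector (Kalai \cite{kalai}). The last assertion
follows, since $\Z[[a,b]]=\Z[[s,t]]$.
\qed
\bigskip

\Remark
For a subset $I\subset P$, put
\[
Z_I(t):=\sum_{x\in I}t^{\rho(\zero,x)}g_{\zero x}(1/t)\,g^*_{x\one}(t).
\]
Then $Z_P$ is the $Z$-polynomial of \cite{proudfoot} and \cite{fr}. The case
$s=t$ of (iv) says that $Z_P(t)=(1+t)^n\Gamma_P(u,u)$ with $u=t/(1+t)^2$. Thus
the diagonal of $\Gamma_P$ is the $\gamma$-polynomial of $Z_P$.

\begin{Corollary}\label{cor_pde}
We have
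\begin{eqnarray}
(1-a-b)\,\partial_a\Gamma_P+(n-2b\,\partial_b)\Gamma_P
&=&(E(a)\,\Gamma)_{\zero\one},\label{eq_pdea}\\
(1-a-b)\,\partial_b\Gamma_P+(n-2a\,\partial_a)\Gamma_P
&=&(\Gamma\,E(b))_{\zero\one}.\label{eq_pdeb}
\end{eqnarray}
In particular, with $F$ running through the coatoms of $P$,
\begin{equation}\label{eq_gi1}
g_{i1}(P)=\sum_{F}\sum_{m\leq i}g_m(\zero,F)-\sum_{m\leq i}(n-2m)\,g_m(P).
\end{equation}
\end{Corollary}

\Proof
In the notation of (\ref{eq_homog}), the equality $q(w)=q(z)-Lq'(z)+L^2$ gives
$q'(z)=L(1+a-b)$. Hence $\partial_za=(1-a-b)/L$ and $\partial_zb=-2b/L$. The
functions $a$ and $b$ of $(z,w)$ are algebraically independent, so the first
equation of (\ref{eq_transport}) yields (\ref{eq_pdea}). Duality gives
(\ref{eq_pdeb}). To get (\ref{eq_gi1}), put $b=0$ in (\ref{eq_pdeb}) and divide
by $1-a$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The flow formula}

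Let $I$ be a {\em proper ideal} of $P$, that is, a downward closed subset
containing $\zero$ but not $\one$. The {\em Bier poset} $\Bier(P,I)$ consists of
the intervals $[x,y]$ with $x\in I$ and $y\notin I$, ordered by reverse
inclusion, together with a new greatest element. By \cite{bpsz}, it is Eulerian
of rank $n$, and it is a lattice if $P$ is one. Moreover, the order complexes of
the proper parts of $P$ and $\Bier(P,I)$ are PL homeomorphic. The extreme cases
$I=P\setminus\{\one\}$ and $I=\{\zero\}$ give $P$ and $P^*$, respectively.

\begin{Proposition}\label{prop_bier}
With $z=1/(1-t)$, we have
\begin{eqnarray*}
(1-t)\,h_{\Bier(P,I)}(t)&=&Z_I(t)-t^nZ_I(1/t)\\
&=&(1-t)^n\sum_{x\in I,\;y\notin I}\int_0^1
T(z,p)_{\zero x}\,E(q(p))_{xy}\,T(p,1-z)_{y\one}\,dp.
\end{eqnarray*}
\end{Proposition}

\Proof
Let $\Pi$ be the diagonal matrix with entries $1$ on $I$ and $0$ elsewhere.
Since $I$ is an ideal, every $f$ in the incidence algebra satisfies
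$(1-\Pi)f\Pi=0$, hence
\begin{equation}\label{eq_commutator}
\Pi f-f\Pi=\Pi f(1-\Pi).
\end{equation}
The interval below $[x,y]$ in $\Bier(P,I)$ is $[\zero,x]\times[y,\one]^*$. It
has rank $n-\rho(x,y)$ and $g$-polynomial $g_{\zero x}\,g^*_{y\one}$. Therefore
\begin{eqnarray*}
(1-t)\,h_{\Bier(P,I)}(t)
&=&-\sum_{x\in I,\;y\notin I,\;x<y}
g_{\zero x}(t)\,(t-1)^{\rho(x,y)}\,g^*_{y\one}(t)\\
&=&(1-t)^n\left(G(z)\,(\zeta^{-1}\Pi-\Pi\zeta^{-1})\,G^*(z)\right)_{\zero\one}.
\end{eqnarray*}
Put $C(p):=(T(z,p)\,\Pi\,T(p,1-z))_{\zero\one}$. By (\ref{eq_values}), the last
expression is $(1-t)^n(C(1)-C(0))$, while
\[
(1-t)^nC(1)=Z_I(t)\qquad\mbox{and}\qquad (1-t)^nC(0)=t^nZ_I(1/t).
\]
This proves the first equality. By (\ref{eq_transport}) and
(\ref{eq_commutator}),
\[
C'(p)=\left(T(z,p)\,\Pi\,E(q(p))\,(1-\Pi)\,T(p,1-z)\right)_{\zero\one},
\]
and integration gives the second.
\qed
\bigskip

Neither expression in Proposition~\ref{prop_bier} has a visible sign, since
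$q(p)$ is negative on the interval of integration. The following orthogonality
relation removes all the signs in the middle degree.

\begin{Lemma}\label{lem_orthogonality}
Let $\beta$, $\mu$, $\nu$ be nonnegative integers with $\mu+\nu=2m$. Put
$N:=\beta+m$ and
\[
F(z):=\int_0^1q(p)^{\beta}\,(z-p)^{\mu}\,(z+p-1)^{\nu}\,dp.
\]
Then the coefficient of $t^N$ in the polynomial $(1-t)^{2N+1}F(1/(1-t))$ is
\[
\frac{\beta!\,m!}{(\beta+m+1)!}\quad\mbox{if}\quad\mu=\nu,
\qquad\mbox{and}\qquad 0\quad\mbox{if}\quad\mu\neq\nu.
\]
\end{Lemma}

\Proof
We compute the coefficient $c$ in question by Cauchy's formula on the circle
$|t|=1$. We have
\[
\frac{(1-t)^{2N+1}\,dt}{t^{N+1}}=\frac{dz}{z\,q(z)^{N+1}}.
\]
As $u$ runs through $\R$ in the increasing direction, the point
$z=(1+\sqrt{-1}\,u)/2$ makes $t$ go once around the circle clockwise, and
$q(z)=-(1+u^2)/4$. The substitution $p\mapsto 1-p$ shows that $F(1-z)=F(z)$, so
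that $F$ is even in $u$. We may thus replace $1/z$ by its even part
$2/(1+u^2)$, and get
\[
c=-\frac{(-4)^{N+1}}{2\pi}\int_{-\infty}^{\infty}\frac{F(z)\,du}{(1+u^2)^{N+2}}.
\]

Now let $p=(1+\eta)/2$ and $\omega:=\eta+\sqrt{-1}\,u$. Then
\[
q(p)=-\frac{1-\eta^2}{4},\qquad z-p=-\frac{\bar{\omega}}{2},\qquad
z+p-1=\frac{\omega}{2}.
\]
Hence $c$ is given by the absolutely convergent integral
\[
c=\frac{(-1)^{m+\mu}}{\pi}\iint_{|\eta|<1}
\frac{(1-\eta^2)^{\beta}\,\bar{\omega}^{\mu}\omega^{\nu}}
{(1+u^2)^{\beta+m+2}}\,d\eta\,du.
\]
Write $\omega=re^{\sqrt{-1}\,\theta}$. For fixed $\theta$, replace $r$ by
\[
v:=\frac{r^2}{1+u^2}=\frac{r^2}{1+r^2\sin^2\theta}.
\]
We have $1-v=(1-\eta^2)/(1+u^2)$ and $dv=2r\,dr/(1+u^2)^2$. On the part of the
ray inside the strip $|\eta|<1$, the variable $v$ increases from $0$ to $1$.
The variables thus separate:
\[
c=\frac{(-1)^{m+\mu}}{2\pi}\int_0^{2\pi}e^{\sqrt{-1}\,(\nu-\mu)\theta}\,d\theta
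\int_0^1v^m(1-v)^{\beta}\,dv.
\]
This is the asserted value.
\qed
\bigskip

Suppose now that $n=2k+1$. For $x<y$ we define the {\em flow} $\varphi(x,y)$ to
be $0$ if $\rho(x,y)$ is even. If $\rho(x,y)=2l+1$, we put
\begin{equation}\label{eq_flow}
\varphi(x,y):=(l+1)\,g_l(x,y)\sum
\frac{(j+l+i')!\;m!}{(j+l+i'+m+1)!}\;g_{ij}(\zero,x)\,g_{i'j'}(y,\one),
\end{equation}
where the sum is over the nonnegative integers $m,i,j,i',j'$ satisfying
\[
\rho(\zero,x)=m+2i+2j\qquad\mbox{and}\qquad\rho(y,\one)=m+2i'+2j'.
\]
In each term we have
\begin{equation}\label{eq_k}
k=m+l+i+j+i'+j'.
\end{equation}
Note that $\varphi$ does not involve $I$, and that $\varphi(\zero,\one)=g_k(P)$.

\begin{Theorem}\label{thm_flow}
{\rm (The flow formula)}
Let $P$ be an Eulerian poset of rank $2k+1$. For every proper ideal $I$ of $P$
we have
\[
g_k(\Bier(P,I))=\sum_{x\in I,\;y\notin I,\;x<y}\varphi(x,y).
\]
\end{Theorem}

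\Proof
We take the coefficient of $t^k$ in Proposition~\ref{prop_bier}. Fix $x<y$ with
$\rho(x,y)=2l+1$, and expand $T(z,p)_{\zero x}$ and $T(p,1-z)_{y\one}$ by
Theorem~\ref{thm_Gamma}~(i). The product
$(l+1)\,g_l(x,y)\,g_{ij}(\zero,x)\,g_{i'j'}(y,\one)$ appears with the factor
\[
(1-t)^n\,q(z)^{i+j'}\int_0^1q(p)^{\beta}(z-p)^{\mu}(z+p-1)^{\nu}\,dp,
\]
where
\[
\beta:=j+l+i',\qquad\mu:=\rho(\zero,x)-2i-2j,\qquad\nu:=\rho(y,\one)-2i'-2j'.
\]
We have $2k=2(i+j')+2\beta+\mu+\nu$, so that $\mu+\nu$ is even. Since
$q(z)=t/(1-t)^2$, the factor equals $t^{i+j'}(1-t)^{2N+1}F(z)$ in the notation
of Lemma~\ref{lem_orthogonality}, with $N=k-i-j'$. By that lemma, its
coefficient of $t^k$ vanishes unless $\mu=\nu$, and is then the weight
appearing in (\ref{eq_flow}).
\qed
\bigskip

\Remark
For the Boolean lattice all $\Gamma_{xy}$ with $x\leq y$ equal $1$. The only
nonzero flows have the value $1/(k+1)$, and go from the $k$-element sets to the
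$(k+1)$-element sets containing them. Proposition~\ref{prop_bier} and
Theorem~\ref{thm_flow} then reduce to the formula for the $g$-vector in
\cite{bpsz} and to Sperner's double counting between the two middle levels.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positivity theorems}

We identify a convex polytope with its face lattice. All its intervals are then
polytopes, and the join of polytopes corresponds to the direct product. By Karu
\cite{karu}, the entries of $E$ have nonnegative coefficients.

\begin{Theorem}\label{thm_positive}
Let $P$ be a convex polytope of dimension $n-1$. Then $g_{ij}(P)\geq 0$ if
$\min(i,j)\leq 1$ or if $n-2(i+j)\leq 2$.
\end{Theorem}

\Proof
If $n-2(i+j)\leq 0$, then $g_{ij}(P)=0$. If $m:=n-2(i+j)$ is $1$ or $2$, then
only the $m$-th term of (\ref{eq_Gamma}) contributes to $g_{ij}(P)$, through its
component of highest degree. This component is obtained by replacing $Q(p)$ by
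$(1-p)a+pb$, and so has nonnegative coefficients.

By Theorem~\ref{thm_Gamma}~(ii), (iii) and \cite{karu}, it remains to prove
$g_{i1}(P)\geq 0$ for $n\geq 3$. Let $\sigma$ be the cone over $P$ in a real
vector space $V$ of dimension $n$, and let $c$ be an interior point of $\sigma$.
Put
\[
A:=\Sym(V^*)\supset B:=\Sym((V/\R c)^*),
\]
with linear forms in degree one. Choose $\ell\in V^*$ with $\ell(c)=1$. Let
$\cL$ be the minimal extension sheaf on the fan of faces of $\sigma$. We use the
following facts from \cite{bbfk}, \cite{bl} and \cite{karu}.
\begin{enumerate}
\item[(a)] For each facet $F$, the stalk $\cL(F)$ is free over the ring of
polynomial functions on the linear span of $F$, with $g_m(F)$ generators in
degree $m$.
\item[(b)] The graded $A$-module $\cL(\partial\sigma)$ is free of finite rank
over $B$. The quotient $H:=\cL(\partial\sigma)\otimes_B\R$ has Poincar\'e
polynomial $h_P$, and $\ell^{\,n-1-2m}:H^m\rightarrow H^{n-1-m}$ is bijective for
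$m<n/2$.
\end{enumerate}

The span of each face of $\sigma$ of codimension at least two maps injectively
onto a proper subspace of $V/\R c$. Hence there is a two-dimensional subspace
$W\ni c$ of $V$ which meets all these spans only at the origin. Let
$R:=\Sym(W^*)=\R[u,\ell]$, where $u$ vanishes on $c$. By (b), the module
$M:=\cL(\partial\sigma)\otimes_AR$ is free over $\R[u]$, and $M/uM=H$.

By the sheaf property, the map
$\cL(\partial\sigma)\rightarrow\bigoplus_F\cL(F)$ is injective, and its cokernel
$K$ is supported on the spans of the faces of codimension at least two. Thus
$\Tor_1^A(K,R)$ is supported at the origin, and is killed by a power of $u$.
Since $M$ has no $u$-torsion, we get an injection
\[
M\longrightarrow\bigoplus_F\cL(F)\otimes_AR.
\]
The equation of $F$ does not vanish at $c$. Hence, by (a), $\cL(F)\otimes_AR$ is
free over $\R[u]$ with $g_m(F)$ generators in degree $m$, and $\ell$ acts on it
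as a real multiple of $u$.

Let $M'$ be the $R$-submodule of $M$ generated by the elements of degree at most
$i$. It is free over $\R[u]$. Its image in $\cL(F)\otimes_AR$ lies in the
$\R[u]$-span of the generators of degree at most $i$. Therefore
\[
\mathop{\rm rank}M'\leq\sum_F\sum_{m\leq i}g_m(F).
\]
On the other hand, $M'/uM'$ maps onto the $\R[\ell]$-submodule of $H$ generated
in degrees at most $i$. The Lefschetz decomposition given by (b) shows that
\[
\mathop{\rm rank}M'\geq\sum_{m\leq i}(n-2m)\,g_m(P).
\]
We conclude by (\ref{eq_gi1}).
\qed
\bigskip

\Remark
Let $f_{0,d-1}$ be the number of vertex-facet incidences of a $d$-dimensional
polytope. The inequality $g_{11}\geq 0$ reads
\[
f_{0,d-1}\geq(d-1)(f_0+f_{d-1})-(d+1)(d-2).
\]
For simplicial polytopes it is Barnette's lower bound \cite{barnette} on the
number of facets.
\bigskip

Next we determine $\Gamma_P$ in the simplicial case. The coefficients with $i=0$
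are the toric $g$-numbers of a simple polytope, for which see also Ehrenborg,
Hetyei and Readdy \cite{ehr}. We let $\binom{r}{j}:=0$ whenever $r<j$, including
when $r$ is negative.

\begin{Proposition}\label{prop_simplicial}
For a simplicial polytope $P$ of dimension $d$, we have
\[
g_{ij}(P)=\sum_{0\leq m\leq d/2}g_m(P)\left[
\binom{m-i}{j}\binom{d-m-i}{j}-\binom{m-1-i}{j}\binom{d-m+1-i}{j}\right].
\]
Consequently, all $g_{ij}$ are nonnegative for every join of simplicial and
simple polytopes.
\end{Proposition}

\Proof
For $m,m'\geq 0$, let $P_{m,m'}$ be the polytope whose boundary is the join of
the boundaries of simplices of dimensions $m$ and $m'$. It has rank $n=m+m'+1$
and $g$-polynomial $1+t+\cdots+t^{\min(m,m')}$. We claim that
\begin{equation}\label{eq_freesum}
g_{ij}(P_{m,m'})=\binom{m-i}{j}\binom{m'-i}{j}.
\end{equation}
This is clear if $j=0$. It is also clear if $2(i+j)\geq n$, when both sides
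vanish, and if $mm'=0$, when $P_{m,m'}$ is a simplex.

In the remaining cases we use induction on $n$, and descending induction on $i$
for fixed $n$. All proper faces of $P_{m,m'}$ are simplices. Among its vertex
figures, $m+1$ are of type $P_{m-1,m'}$ and $m'+1$ are of type $P_{m,m'-1}$.
Since $j\geq 1$, the coefficient of $a^ib^j$ in (\ref{eq_pdea}) gives
\begin{multline*}
(n-i-2j)\,g_{ij}+(i+1)(g_{i+1,j}-g_{i+1,j-1})\\
=(m+1)\,g_{ij}(P_{m-1,m'})+(m'+1)\,g_{ij}(P_{m,m'-1}),
\end{multline*}
where the left hand side refers to $P_{m,m'}$. As $n-i-2j>0$, it suffices to
check that the right hand side of (\ref{eq_freesum}) satisfies this recursion.
Put $r:=m-i$ and $r':=m'-i$. If $\min(r,r')<j$, then all terms vanish.
Otherwise, after division by $\binom{r}{j}\binom{r'}{j}$, both sides equal
\[
r+r'-2j+(i+1)\left(2-\frac{j}{r}-\frac{j}{r'}\right).
\]
This proves (\ref{eq_freesum}).

By the Dehn--Sommerville relations, the flag vector of a simplicial polytope of
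dimension $d$ is a linear function of $(g_0,\ldots,g_{\lfloor d/2\rfloor})$.
Hence so is $g_{ij}$, by Theorem~\ref{thm_Gamma}~(iv). The $g$-vectors of the
$P_{m,d-m}$ for $0\leq m\leq d/2$ form a basis, and for them the asserted formula
telescopes to (\ref{eq_freesum}). The formula thus holds in general.

The brackets are nonnegative, since
$\binom{r}{j}\binom{r'}{j}\geq\binom{r-1}{j}\binom{r'+1}{j}$ for $r\leq r'$. The
last assertion now follows from $g_m(P)\geq 0$ and
Theorem~\ref{thm_Gamma}~(iii).
\qed

\begin{Theorem}\label{thm_lefschetz}
{\rm (The middle Lefschetz inequality)}
Let $P$ be a convex polytope of dimension $2k$ which satisfies one of the
following:
\begin{enumerate}
\item[{\rm (i)}] $2k\leq 12$.
\item[{\rm (ii)}] Every facet and every vertex figure of $P$ is a join of
simplicial and simple polytopes.
\end{enumerate}
Then all the flows $\varphi(x,y)$ are nonnegative, and
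\[
g_k(\Bier(P,I))\geq g_k(P)\geq 0
\]
for every proper ideal $I$. Equality holds on the left if and only if
$\varphi(x,y)=0$ for all pairs $x<y$ other than $(\zero,\one)$ with $x\in I$ and
$y\notin I$.
\end{Theorem}

\Proof
Suppose that a term of (\ref{eq_flow}) is negative. Then one of
$g_{ij}(\zero,x)$ and $g_{i'j'}(y,\one)$ is negative. By
Theorem~\ref{thm_positive}, both of its indices are at least $2$, and $m\geq 3$.
Hence $k\geq 7$ by (\ref{eq_k}), which excludes (i).

Since $x<y$, the interval $[\zero,x]$ lies in a facet of $P$, and $[y,\one]$ lies
in a vertex figure. The class of joins of simplicial and simple polytopes is
closed under taking intervals. Hence Proposition~\ref{prop_simplicial} excludes
(ii).

Thus $\varphi\geq 0$. The pair $(\zero,\one)$ occurs in Theorem~\ref{thm_flow} for
every $I$ and contributes $g_k(P)$. The remaining assertions follow.
\qed

\begin{Corollary}
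Let $P$ be a simplicial, simple or cubical polytope of dimension $2k$. Then the
toric $h$-vector of every Bier sphere over $P$ satisfies $h_{k-1}\leq h_k$.
\end{Corollary}

\Proof
In all three cases the facets are simple and the vertex figures are simplicial.
\qed
\bigskip

\Remark
If $g_{ij}\geq 0$ held for all polytopes, the same proof would give
Theorem~\ref{thm_lefschetz} without (i) or (ii). The first coefficient left
undecided by Theorem~\ref{thm_positive} is $g_{22}$ in dimension ten.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
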